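\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\Qt{\widetilde{Q}}
\def\ii{\mathrm{i}}
\def\gw{\langle\sigma_\lambda,\sigma_\mu,\sigma_\nu\rangle_d}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[GROMOV-WITTEN INVARIANTS AND TOTAL POSITIVITY]{AN ASYMPTOTIC FORMULA FOR ALMOST ALL GROMOV-WITTEN INVARIANTS OF ORDINARY, LAGRANGIAN AND ORTHOGONAL GRASSMANNIANS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an explicit formula, with relative error tending to zero, for almost all $3$-point, genus zero Gromov-Witten invariants of ordinary, Lagrangian and maximal orthogonal Grassmannians of large rank. It is the contribution of the totally positive point of Peterson's variety, multiplied by the exponential of a polynomial of degree four. In particular, almost all of these invariants are nonzero. For $Gr(k,n)$ with $k$ and $n$ coprime, we also determine the largest invariant up to a factor $1+O(1/n)$.
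\end{abstract}
\maketitle

\section{INTRODUCTION}

The structure constants $\gw$ of the small quantum cohomology ring of a Grassmannian count rational curves of degree $d$ meeting three Schubert varieties. Rietsch \cite{Ri} described the spectrum of this ring, a stratum of the Peterson variety, by sets of roots of unity. She deduced the Vafa-Intriligator formula, and showed that the totally positive points come from sets of consecutive roots. Cheong \cite{Ch} did the same for Lagrangian and maximal orthogonal Grassmannians.

These formulas are sums of exponentially many complex numbers. They do not show how large an invariant is, or whether it is zero. An efficient exact formula cannot be expected, since already the Littlewood-Richardson coefficients are $\#\mathrm P$-complete for unary input (\cite{LM}; see also \cite{HY}). For those classical coefficients, there are results on the logarithmic scale in large rank \cite{BGH,NS}, and estimates for the largest coefficient \cite{PPY}. The totally positive point itself is studied in large rank in \cite{CR}. We know of no earlier asymptotic formula for typical individual Gromov-Witten invariants.

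\smallskip
In this paper we give such a formula. Fix $\varepsilon>0$, and let $X$ be one of the following spaces. Here $r$ is the degree of the quantum variable $q$, and $\beta$ is a parameter used throughout.
\begin{itemize}
\item The Grassmannian $Gr(k,n)$ with $\varepsilon n\le k\le(1-\varepsilon)n$. The Schubert classes are indexed by partitions in a $k\times(n-k)$ box, $r=n$, and $\beta=2$.
\item The Lagrangian Grassmannian $LG(k-1)$ of $\C^{2k-2}$. The indices are strict partitions with parts at most $k-1$. We have $r=k$, and we put $n=2k$, $\beta=1$.
\item The maximal orthogonal Grassmannian $OG(k)$ of $\C^{2k+1}$. The indices are strict partitions with parts at most $k$. We have $r=2k$, and we put $n=2k$, $\beta=1$.
\end{itemize}
Put $\theta=\pi/n$ and $\zeta^y=e^{2\pi\ii y/n}$. A triple $(\lambda,\mu,\nu)$ is \emph{admissible} if $|\lambda|+|\mu|+|\nu|=\dim X+rd$ for an integer $d$. The totally positive point and its rotations contribute the following product $M=M(\lambda,\mu,\nu)$ to the Vafa-Intriligator formula.
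\begin{enumerate}
\item For $Gr(k,n)$,
$$M=n^{1-k}\,\frac{V(\lambda)V(\mu)V(\nu)}{V(\emptyset)},\qquad V(\lambda)=\prod_{1\le i<j\le k}2\sin(\lambda_i-\lambda_j+j-i)\theta .$$
\item For $LG(k-1)$ and $OG(k)$,
$$M=\frac{2^{e}k\;U(\lambda)U(\mu)U(\nu)}{\prod_{h=1}^{k-1}(2\cos h\theta)^{k-h}},\qquad
U(\lambda)=\prod_{i}\prod_{l=1}^{k-1}\frac{\sin(\lambda_i+l)\theta}{\sin l\theta}\prod_{i<j}\frac{\sin(\lambda_i-\lambda_j)\theta}{\sin(\lambda_i+\lambda_j)\theta},$$
with $e=1-k-d$ and $e=1+2d-l(\lambda)-l(\mu)-l(\nu)$, respectively.
\end{enumerate}
To account for all the other points, define for $j\ge1$
$$t_j(\lambda)=\sum_{i=1}^k\zeta^{\,j(\lambda_i+k-i+1/2)}\quad(\beta=2),\qquad
t_j(\lambda)=\ii\sum_{l=1}^{k-1}\epsilon_l\sin 2jl\theta\quad(\beta=1),$$
where $\epsilon_l=1$ if $l$ is a part of $\lambda$, and $\epsilon_l=-1$ otherwise. Call $\lambda$ \emph{$A$-regular} if $|t_j(\lambda)|\le Aj\sqrt n$ for all $j$. With $a_j=t_j(\lambda)$, $b_j=t_j(\mu)$, $c_j=t_j(\nu)$ and $\tau=t_1(\emptyset)$, put
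$$\Phi=\frac{a_1b_1c_1}{\tau}+\frac{a_1^2b_2c_2+a_2b_1^2c_2+a_2b_2c_1^2}{2\tau^2}-\frac{|a_1b_1|^2+|a_1c_1|^2+|b_1c_1|^2}{2|\tau|^2}.$$

The main result (Theorem \ref{main}) is that, for fixed $A$ and $n\to\infty$,
\be\label{formula}
\gw=(1+o(1))\;M(\lambda,\mu,\nu)\,\exp(\beta\,\mathrm{Re}\,\Phi)
\ee
uniformly over admissible triples of $A$-regular partitions. Consequently (\ref{formula}) holds for almost all admissible triples, counted uniformly, and almost all of the invariants are nonzero (Corollary \ref{almostall}). For $Gr(k,n)$ this is also a formula for fusion coefficients of $SU(k)$ at level $n-k$ \cite{Wi}.

The second result (Theorem \ref{max}) bounds $\gw-M$ for every admissible triple on $Gr(k,n)$. When $k$ and $n$ are coprime, it gives the largest invariant up to a factor $1+O(1/n)$. We do not obtain a relative asymptotic formula for irregular triples, and we do not treat non-maximal isotropic Grassmannians.

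\smallskip
The first term of $\Phi$ can have size $\sqrt n$ and either sign. So the Vafa-Intriligator sum can be smaller than $M$ by a factor $e^{-\delta\sqrt n}$, and estimating absolute values is not enough. We label the points of Peterson's variety by $\beta$-tuples of partitions. For $\beta=2$ this is the labelling behind the formal large rank expansions of two-dimensional Yang-Mills theory \cite{GT,AOSV}. For $\beta=1$ we show that the values of the $\Qt$-polynomials are given by Wick-ordered Schur functions of one ordinary partition. The sum then becomes a Plancherel average with a complex Poisson parameter. We control the cancellation by comparing this average with averages at positive parameters, using Kerov's polynomial functions \cite{IO} and Chebyshev's inequality for polynomials.

Section \ref{s2} collects facts on symmetric functions, and Section \ref{s3} recalls the Vafa-Intriligator formula. Section \ref{s4} evaluates its terms. Sections \ref{s5} and \ref{s6} treat the points far from and near to the totally positive one. The theorems are proved in Section \ref{s7}.

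\section{PRELIMINARIES}\label{s2}

\subsection{Notations}
We fix $A\ge1$, put $L=A\sqrt n$, and assume that $n$ is large. The letters $C$ and $\delta$ denote positive constants that may change from line to line. They depend only on $\varepsilon$, $A$ and constants fixed earlier. The class Poincar\'e dual to $\sigma_\lambda$ is $\sigma_{\hat\lambda}$. In all cases $t_j(\hat\lambda)=\overline{t_j(\lambda)}$.

A \emph{$\beta$-partition} $\kappa$ is a partition $\kappa^+$ if $\beta=1$, and a pair of partitions $(\kappa^+,\kappa^-)$ if $\beta=2$. When $\beta=1$, sums and products over $\pm$ have only the $+$ term. We write $|\kappa|$ for the total number of boxes, $h(\square)$ and $c(\square)$ for the hook length and content of a box, and $H(\kappa)=\prod_\square h(\square)$. For $w=(w^\pm)$ we put $w^\kappa=\prod_\pm(w^\pm)^{|\kappa^\pm|}$.

\subsection{Symmetric Polynomials}
The notations $e_j,h_j,p_j,s_\kappa$ are those of \cite{Mac}. Recall that
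$$\Qt_{a,b}=e_ae_b+2\sum_{m=1}^b(-1)^me_{a+m}e_{b-m},\qquad \Qt_\lambda=\mathrm{Pf}(\Qt_{\lambda_i,\lambda_j}),$$
where a zero part is appended to $\lambda$ if its length is odd.

Let $B(p)=\frac12(p^+)^2$ if $\beta=1$, and $B(p)=-p^+p^-$ if $\beta=2$. Regarding Schur functions as polynomials in power sums, define polynomials $\chi_\kappa(t)$ in variables $t_j^\pm$ by
\be\label{gen}
\sum_\kappa\chi_\kappa(t)\prod_\pm s_{\kappa^\pm}(p^\pm)=\exp\sum_{j\ge1}\frac1j\Big(\sum_\pm t_j^\pm p_j^\pm+B(p_j)\Big).
\ee
We write $\chi_\kappa(\lambda)$ for the value at $t_j^+=t_j(\lambda)$, $t_j^-=\overline{t_j(\lambda)}$. By the Cauchy identity,
\be\label{gauss}
\chi_\kappa(t)=\E\prod_\pm s_{\kappa^\pm}\big(p_j=t_j^\pm+\sqrt j\,g_j^\pm\big).
\ee
Here the $g_j^+$ are independent standard Gaussians, real if $\beta=1$ and complex if $\beta=2$, and $g_j^-=-\overline{g_j^+}$.

\begin{lemma}\label{mehler}
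For $0<x<1$,
$$\sum_\kappa|\chi_\kappa(\lambda)|^2x^{|\kappa|}=\prod_{j\ge1}(1-x^{2j})^{-\beta/2}\exp\frac{\beta\,|t_j(\lambda)|^2x^j}{j(1+x^j)}.$$
\end{lemma}
\begin{proof}
The Hall inner product is the Fock inner product in the variables $p_j^\pm/\sqrt j$. After a unitary change of these variables, the $j$-th factor of (\ref{gen}) becomes $\prod_{i=1}^\beta\exp(y_iP_i-P_i^2/2)$, with $y_i$ real and $\sum y_i^2=\beta|t_j(\lambda)|^2/j$. These are generating functions of Hermite polynomials. Apply Mehler's formula
$$\sum_m \mathrm{He}_m(y)^2\frac{\rho^m}{m!}=(1-\rho^2)^{-1/2}e^{y^2\rho/(1+\rho)}$$
with $\rho=x^j$.
\end{proof}

\subsection{Plancherel averages}\label{planch}
Let $\alpha$ be a partition of $D$, and fix a permutation of $\{1,\dots,D\}$ of cycle type $\alpha$. Transport it along every injection $\{1,\dots,D\}\to\{1,\dots,s\}$ and add the results. This central element acts on the irreducible representation $\kappa$ of $S_s$ by a scalar $p^\#_\alpha(\kappa)$, which is zero if $s<D$. By the Frobenius character formula,
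\be\label{frob}
\text{the coefficient of $s_\kappa$ in $p_\alpha e^{tp_1}$ is }\ t^{|\kappa|-|\alpha|}\,p_\alpha^\#(\kappa)/H(\kappa).
\ee
For $\beta$-partitions put $p_\alpha^\#(\kappa)=\prod_\pm p^\#_{\alpha^\pm}(\kappa^\pm)$.

A function of $\kappa$ has \emph{degree at most $D$} if it is a linear combination of the $p^\#_\alpha$ with $|\alpha|\le D$. These functions form a filtered algebra, in which the sum of $c(\square)^j$ over one component has degree $j+1$ \cite{IO}. For one partition, with $\Gamma(z)=\sum_\square z^{c(\square)}$, we have the identity \cite[Chapter 5]{Na}
$$\sum_\square(z^{h(\square)}+z^{-h(\square)})=\Gamma(z)+\Gamma(z^{-1})-(1-z)(1-z^{-1})\Gamma(z)\Gamma(z^{-1}).$$
Hence $\sum_\square h(\square)^j$ has degree at most $j+1$ for even $j$.

For $w\in\C^\beta$ put
$$\E_w[f]=e^{-\sum_\pm w^\pm}\sum_\kappa f(\kappa)\,\frac{w^\kappa}{H(\kappa)^2}.$$
If $w^\pm\ge0$, this is an expectation in which $|\kappa^\pm|$ is Poisson with mean $w^\pm$. The Plancherel average of a central element is its coefficient at the identity. Therefore, for one partition,
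\be\label{moment}
\E_w[p^\#_{\alpha_1}\cdots p^\#_{\alpha_m}]=\sum_\pi w^{|\pi|}.
\ee
Here $\pi$ runs over the ways of identifying points of the $m$ sets $\{1,\dots,|\alpha_i|\}$, injectively on each set, so that the product of the $m$ permutations is the identity. The number of points after identification is $|\pi|$. For $\beta=2$ the average is a product of two such sums.

\begin{lemma}\label{cheb}
If $f$ has degree at most $D$ and $|w^\pm|\le W$, then
$$|\E_w[f]|\le 49^D\max_{v\in[0,W]^\beta}\E_v|f|.$$
\end{lemma}
\begin{proof}
By (\ref{moment}) with $m=1$, $\E_w[f]$ is a polynomial of degree at most $D$ in each $w^\pm$. By the Chebyshev-Bernstein inequality, such a polynomial that is bounded by $1$ on $[0,W]$ is bounded by $7^D$ on the disc of radius $W$ about $0$.
\end{proof}

\section{QUANTUM COHOMOLOGY RINGS AND PETERSON'S VARIETIES}\label{s3}

\subsection{The Vafa-Intriligator formula}
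Call a $k$-subset $I\subset\Z/n$ \emph{allowed} if $\beta=2$, or if $\beta=1$ and $I$ contains exactly one of $j$, $j+k$ for every $j$. We use the following results of \cite{Ri,Ch,KT1,KT2}.

The spectrum of the quantum cohomology ring is reduced over each $q\neq0$. Its points with $q\ne0$ are the sets $x=(t\zeta^j)_{j\in I}$, with $I$ allowed and $t\in\C^*$. The Schubert classes, $q$, and the class $E=\sum_\lambda\sigma_\lambda\sigma_{\hat\lambda}$ take the following values, the entry for $E$ in the first row being for $|t|=1$:
$$\begin{array}{c|ccc}
&\sigma_\lambda&q&E\\ \hline
Gr(k,n)&s_\lambda(x)&(-1)^{k+1}t^n&n^ke_k(x)^{n-k}\prod_{i<j}|x_i-x_j|^{-2}\\
LG(k-1)&\Qt_\lambda(x)&2e_k(x)&2^{k-1}\prod_{i<j}(x_i+x_j)\\
OG(k)&2^{-l(\lambda)}\Qt_\lambda(x)&e_k(x)^2/4&e_k(x)\prod_{i<j}(x_i+x_j)
\end{array}$$
The last two values of $E$ follow from \cite[Proposition 6.2(4)]{Ch} and the identity $\Qt_{(k,\lambda)}=e_k\Qt_\lambda$.

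For an admissible triple, the function $q^{-d}\sigma_\lambda\sigma_\mu\sigma_\nu/E$ is homogeneous of degree zero. Its value $R(I)$ thus depends only on the class $[I]$ of $I$ under rotations of $\Z/n$. Let $s(I)$ be the order of the stabilizer of $I$. The class $[I]$ accounts for $r/s(I)$ points with $q=1$. So the trace formula for a semisimple Frobenius algebra reads
\be\label{VI}
\gw=r\sum_{[I]}\frac{R(I)}{s(I)},
\ee
where the left side is $0$ if $d<0$. An \emph{arc} is a set $\Lambda$ of $k$ consecutive residues. The class of arcs contains the totally positive point $\xi=(\zeta^{-(k-1)/2},\dots,\zeta^{(k-1)/2})$.

\subsection{Labels of the points}
The two ends of an arc $\Lambda$ are half-integers. Attach every residue to the nearer end, and in case of a tie to the end that follows it. The \emph{cost} of $\Lambda$ for $I$ is the sum, over $j$ in the symmetric difference $I\triangle\Lambda$, of the distance from $j$ to its end.

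Read outwards from inside $\Lambda$, the set $I$ defines a Maya diagram at each end. Let $\kappa^+$ and $\kappa^-$ be the partitions at the upper and lower ends, and let $m$ and $-m$ be the charges. The cost of $\Lambda$ is $|\kappa^+|+|\kappa^-|+m^2$, and the cost of $\Lambda+m$ is at most $|\kappa^+|+|\kappa^-|$. So $m=0$ for an arc of least cost.

Choose such an arc for one representative of each class $[I]$. Then $l(\kappa^+)+l(\kappa^-)\le k$, and $I$ is a rotation of $\{\gamma_i+k-i\}$, where
\be\label{gamma}
\gamma=(\kappa_1^+,\kappa_2^+,\dots,0,\dots,-\kappa_2^-,-\kappa_1^-)\in\Z^k .
\ee
The Frobenius coordinates $(a|b)$ of $\kappa^\pm$ satisfy $a<(n-k)/2$ and $b<k/2$. If $\beta=1$, then $\kappa^-$ is the transpose of $\kappa^+$, and $\kappa_1^++l(\kappa^+)\le k$. In this case we discard $\kappa^-$. The resulting $\beta$-partition $\kappa$ is the \emph{label} of $[I]$, and it determines $[I]$.

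\begin{lemma}\label{small}
Every $\beta$-partition with $|\kappa|\le\delta n$ is the label of a class with $s(I)=1$.
\end{lemma}
\begin{proof}
Build $I$ from $\kappa$ and an arc $\Lambda$. An arc of least cost for $I$ must be $\Lambda+m$ with $m=O(\delta n)$. Its charges are $\mp m$, so $m=0$. Thus $\Lambda$ is the only arc of least cost, and it is fixed by the stabilizer of $I$.
\end{proof}

We put
$$\Delta(I)=\prod_{\{j,l\}\subset I}|\zeta^j-\zeta^l|\Big/\prod_{\{j,l\}\subset\Lambda}|\zeta^j-\zeta^l| .$$

\section{EVALUATIONS OF SYMMETRIC FUNCTIONS AT ROOTS OF UNITY}\label{s4}

This section proves the following exact form of the terms of (\ref{VI}).

\begin{proposition}\label{exact}
We have $rR(\Lambda)=M$. If $[I]$ has label $\kappa$, then
$$\frac{R(I)}{R(\Lambda)}=\frac{\chi_\kappa(\lambda)\chi_\kappa(\mu)\chi_\kappa(\nu)}{\chi_\kappa(\emptyset)},\qquad |\chi_\kappa(\emptyset)|=\Delta(I)^{\beta/2}.$$
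For $|\kappa|\le\delta n$ we have $\chi_\kappa(\emptyset)=\tau_0^\kappa/(H(\kappa)T(\kappa))$, with $\tau_0$ and $T$ as follows.
\begin{enumerate}
\item If $\beta=1$, then $\tau_0^+=-\ii/\theta$ and $T(\kappa)=\prod_\square\dfrac{\tan h(\square)\theta}{h(\square)\theta}$.
\item If $\beta=2$, then $\tau_0^\pm=\zeta^{\pm k/2}\sin(k\theta)/\theta$ and
$$T(\kappa)=\prod_\square\frac{\sin h(\square)\theta}{h(\square)\theta}\,\frac{\sin k\theta}{\sin(k+c(\square))\theta}
\prod_{\square\in\kappa^+,\ \square'\in\kappa^-}\Big(1-\frac{\sin^2\theta}{\sin^2(k+c(\square)+c(\square'))\theta}\Big)^{-1}.$$
\end{enumerate}
\end{proposition}

In both cases $\tau_0^+=\tau\,(1+O(n^{-2}))$ and $\delta n\le|\tau|\le Cn$.

\subsection{Case of $Gr(k,n)$}
For dominant $\gamma\in\Z^k$ put $x_\gamma=(\zeta^{\gamma_i+(k+1)/2-i})_i$, so that $x_0=\xi$. The table gives $rR(\Lambda)=M$. For $\gamma$ as in (\ref{gamma}), Weyl's character formula gives
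$$\frac{s_\lambda(x_\gamma)}{s_\lambda(x_0)}=\frac{s_\gamma(x_\lambda)}{s_\gamma(x_0)},\qquad s_\gamma(x_0)=\Delta(I).$$
Hence
$$\frac{R(I)}{R(\Lambda)}=\zeta^{k\sum\gamma_i}\,\frac{s_\gamma(x_\lambda)s_\gamma(x_\mu)s_\gamma(x_\nu)}{s_\gamma(x_0)}.$$
Formula (\ref{gen}) is the generating function of Koike's universal characters \cite{Ko}. These specialize to the irreducible characters of $GL_k$ when $l(\kappa^+)+l(\kappa^-)\le k$. So $\chi_\kappa(\lambda)=s_\gamma(\zeta^{k/2}x_\lambda)$, which gives the two displayed identities of the proposition.

Finally, write $[j]=2\sin j\theta$. Weyl's product for $s_\gamma(x_0)$ telescopes to
$$\prod_\square\frac{[k+c(\square)]}{[h(\square)]}\prod_{\square\in\kappa^+,\ \square'\in\kappa^-}\frac{[k+c(\square)+c(\square')+1]\,[k+c(\square)+c(\square')-1]}{[k+c(\square)+c(\square')]^2}.$$
This is (2). \qed

\subsection{Case of $LG(k-1)$ and $OG(k)$}
We use a finite analogue of the vertex operators for Schur $Q$-functions \cite{Ji}. Regard a symmetric polynomial as a function of the allowed set $I$, by evaluating it at $(\zeta^j)_{j\in I}$. Put $P_I(z)=\prod_{j\in I}(1+\zeta^jz)$. Let $I^j$ be obtained from $I$ by exchanging $j$ and $j+k$. On the $2^k$-dimensional space of functions of $I$, define
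$$(\phi_jf)(I)=P_I(\zeta^{-j})f(I^j),\qquad \psi_a=\frac1n\sum_{j\in\Z/n}\zeta^{ja}\phi_j\qquad(j,a\in\Z/n).$$
Note that $P_I(\zeta^{-j})=0$ unless $j\in I$. For $j\in I$,
\be\label{flip}
P_{I^j}(z)=P_I(z)\frac{1-\zeta^jz}{1+\zeta^jz},\qquad
P_I(\zeta^{-j})P_{I^j}(-\zeta^{-j})=4\prod_{l\in I\setminus j}(1-\zeta^{2(l-j)})=2n .
\ee
It follows that
$$\phi_j\phi_l+\phi_l\phi_j=2n\,\delta_{l,j+k},\qquad \psi_a\psi_b+\psi_b\psi_a=2(-1)^a\delta_{a,-b}.$$
So the functions form the spin module of a Clifford algebra on $2k$ generators. It is graded by the parity of $|I\setminus I_0|$, where $I_0=\{0,\dots,k-1\}$. We have $\psi_a1=e_a$ for $0\le a\le k$, and $\psi_a1=0$ for $-k<a<0$.

Until the last step below, $\lambda$ is a strict partition with parts less than $k$. Put $\psi_\lambda=\psi_{\lambda_1}\psi_{\lambda_2}\cdots$. Then
\be\label{kill}
\psi_{\epsilon_ll}\,\psi_\lambda1=0\quad(0<l<k),\qquad \psi_0\psi_\lambda1=(-1)^{l(\lambda)}\psi_\lambda1 .
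\ee
Each homogeneous component of $\psi_\lambda1$ is killed by an isotropic space of dimension $k-1$, so it is a pure spinor. Evaluation at $I$ is also a pure spinor. Hence Wick's theorem applies. If $(\psi_\lambda1)(I)\ne0$, and $w_1,\dots,w_{2m}$ are linear combinations of the $\phi_j$, then
$$\frac{(w_1\cdots w_{2m}\psi_\lambda1)(I)}{(\psi_\lambda1)(I)}=\mathrm{Pf}\Big(\frac{(w_aw_b\psi_\lambda1)(I)}{(\psi_\lambda1)(I)}\Big)_{a<b}.$$
Write $\langle w\rangle=(w1)(I_0)$ for an operator $w$, and put $g_\lambda(u)=\prod_{l=1}^{k-1}(1-u\zeta^{-\epsilon_ll})$.

\begin{lemma}\label{vertex}
We have $\psi_\lambda1=\Qt_\lambda$ and $\Qt_\lambda(\xi)=U(\lambda)>0$. Moreover, $\sum_{j=0}^{k-1}\langle\phi_j\psi_\lambda\rangle u^j$ is a constant multiple of $g_\lambda(u)$.
\end{lemma}
\begin{proof}
Let $k>a>b\ge0$. By (\ref{flip}), $\psi_ae_b$ is the average over $z^n=1$ of
$$z^{-a}P_I(z)\Big(e_b+2\sum_{m=1}^b(-1)^me_{b-m}z^{-m}\Big).$$
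All exponents of $z$ lie strictly between $-n$ and $n$. So the average is the constant term $\Qt_{a,b}$. Wick's theorem for the vector $1=\psi_01$ now gives the first claim.

The polynomial in the last claim has degree less than $k$, and its value at $u=\zeta^a$ is $n\langle\psi_a\psi_\lambda\rangle$. By (\ref{kill}) it is a multiple of $g_\lambda$, and
$$\langle\psi_a\psi_\lambda\rangle=(-1)^{l(\lambda)}\frac{g_\lambda(\zeta^a)}{g_\lambda(1)}\langle\psi_\lambda\rangle
=\zeta^{a(k-1)/2}\prod_{l=1}^{k-1}\frac{\sin(a-\epsilon_ll)\theta}{\sin l\theta}\ \langle\psi_\lambda\rangle .$$
Taking $a>\lambda_1$ gives the product $U(\lambda)$ by induction on the length.
\end{proof}

The product $U(\lambda)$ is a specialization of Kawanaka's shifted hook formula (see \cite{Ro}).

Let $J=\{j_1<\dots<j_m\}\subset I_0$. Define a partition $\kappa$ by $J=\{\kappa_i+m-i\}$, and put
$$I=(I_0\setminus J)\cup(J+k),\qquad \Lambda=I_0+m .$$
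Every class is obtained in this way from its label $\kappa$, by taking $m=l(\kappa)$.

\begin{lemma}\label{dual}
We have $\chi_\kappa(\emptyset)=\prod_\square(-\ii\cot h(\square)\theta)$, and
$$\frac{\Qt_\lambda(I)}{\Qt_\lambda(\Lambda)}=\frac{\chi_\kappa(\lambda)}{\chi_\kappa(\emptyset)},\qquad |\chi_\kappa(\emptyset)|^2=\Big|\frac{E(\Lambda)}{E(I)}\Big|=\Delta(I).$$
\end{lemma}
\begin{proof}
Let $G(u,v)=\sum_{j,l\in I_0}\langle\phi_j\phi_l\psi_\lambda\rangle u^jv^l/\langle\psi_\lambda\rangle$. For $u=\zeta^a$ and $v=\zeta^b$, the anticommutation relations give
$$n^2(1-uv)\frac{\langle\psi_a\psi_b\psi_\lambda\rangle}{\langle\psi_\lambda\rangle}=(1-uv)G(u,v)+2n(v^k-u^k).$$
The right side is an antisymmetric polynomial of degree at most $k$ in each variable. By (\ref{kill}) it is divisible by $g_\lambda(v)$. So it is a constant multiple of $(v-u)g_\lambda(u)g_\lambda(v)$. Therefore, modulo $u^k$ and $v^k$, the polynomial $G$ is proportional to the power series $g_\lambda(u)g_\lambda(v)(v-u)/(1-uv)$.

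Put $\phi_J=\phi_{j_1}\cdots\phi_{j_m}$. Apply Wick's theorem to $\langle\phi_J\psi_\lambda\rangle$, together with Schur's identity
$$\mathrm{Pf}\Big(\frac{u_b-u_a}{1-u_au_b}\Big)=\prod_{a<b}\frac{u_b-u_a}{1-u_au_b}.$$
If $m$ is odd, first insert $\psi_0$ after $\phi_J$ by (\ref{kill}). Then use the last claim of Lemma \ref{vertex}, and Schur's identity with $u_{m+1}=1$. In both cases, up to a factor depending only on $m$ and $\lambda$, the number $\langle\phi_J\psi_\lambda\rangle$ is the coefficient of $u_1^{j_1}\cdots u_m^{j_m}$ in
$$\prod_{a<b}(u_b-u_a)\cdot F,\qquad F=\prod_ag_\lambda(u_a)\prod_{a<b}(1-u_au_b)^{-1}.$$

For $0<j<k$, the coefficient of $u^j/j$ in $\log g_\lambda$ is $t_j(\lambda)$ if $j$ is odd, and $t_j(\lambda)+1$ if $j$ is even. The logarithm of the second product in $F$ is $\sum_j(p_j^2-p_{2j})/2j$. So $F$ agrees with (\ref{gen}) modulo the $u_a^k$, and the coefficient in question is $\chi_\kappa(\lambda)$.

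On the other hand, $\langle\phi_J\psi_\lambda\rangle=\langle\phi_J\rangle\Qt_\lambda(I)$. Comparing with $J_0=\{0,\dots,m-1\}$, we get
$$\chi_\kappa(\lambda)=\frac{\langle\phi_J\rangle\,\Qt_\lambda(I)}{\langle\phi_{J_0}\rangle\,\Qt_\lambda(\Lambda)} .$$
This proves the formula for the ratio.

Put $f(h)=-\ii\cot h\theta$. We have $P_{I_0}(\zeta^{-h})=f(h)P_{I_0}(\zeta^{1-h})$ for $0<h<k$. So (\ref{flip}) gives
$$\langle\phi_J\rangle=P_{I_0}(1)^m\,\frac{\prod_a\prod_{h=1}^{j_a}f(h)}{\prod_{a<b}f(j_b-j_a)}=P_{I_0}(1)^m\prod_{\square\in\kappa} f(h(\square)).$$
This is the formula for $\chi_\kappa(\emptyset)$.

Finally, for any allowed $I'$ and $j\in I'$, the two factors in the second identity of (\ref{flip}) have a quotient of modulus $|E(I')/E(I'^j)|$. Hence $|P_{I'}(\zeta^{-j})|^2=2n|E(I')/E(I'^j)|$. Multiplying along $J$ and along $J_0$ gives $|\chi_\kappa(\emptyset)|^2=|E(\Lambda)/E(I)|$. This equals $\Delta(I)$, because $\prod_{i<j}|x_i^2-x_j^2|$ is the same for all allowed sets.
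\end{proof}

We finish the proof of Proposition \ref{exact}. We have $e_k(I)=e_k(\Lambda)$ and $e_k(\xi)=1$, and a part equal to $k$ changes neither $t_j(\lambda)$ nor $U(\lambda)$. So the formulas for $\Qt_\lambda(\xi)$ and $\Qt_\lambda(I)/\Qt_\lambda(\Lambda)$ hold for all Schubert classes, and $q(I)=q(\Lambda)$. The table now gives $rR(\Lambda)=M$. Since $\chi_\kappa(\hat\lambda)=\overline{\chi_\kappa(\lambda)}$,
$$\chi_\kappa(\emptyset)^2\,\frac{E(I)}{E(\Lambda)}=\sum_\lambda\frac{\sigma_\lambda(\xi)\sigma_{\hat\lambda}(\xi)}{E(\xi)}\,|\chi_\kappa(\lambda)|^2>0 .$$
The left side has modulus $1$, so it equals $1$. The remaining assertions follow from Lemma \ref{dual}. \qed

\section{POINTS FAR FROM THE TOTALLY POSITIVE POINT}\label{s5}

\begin{lemma}\label{stable}
There is $\delta_0>0$ such that $|\chi_\kappa(\emptyset)|\ge e^{\delta_0|\kappa|-C}$ for every label $\kappa$.
\end{lemma}
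\begin{proof}
Consider the sum, over pairs in a $k$-subset of $\Z/n$, of a decreasing function of circular distance. This sum is largest for an arc. Indeed, polarization in a reflection of the $n$-gon does not decrease it, and repeated polarization towards a generic point of the circle ends at an arc.

The function $-\log(2\sin\frac\varphi2)-\frac14\cos\varphi$ decreases on $(0,\pi]$. With $z(I)=\sum_{j\in I}\zeta^j$, we obtain
$$\log\Delta(I)\ge\tfrac18\big(|z(\Lambda)|^2-|z(I)|^2\big)\ge\delta n\big(|z(\Lambda)|-|z(I)|\big).$$
Write $z(I)=\omega|z(I)|$ with $|\omega|=1$. Take for $\Lambda$ the $k$ roots nearest to $\omega$. Let $y$ separate the values of $\mathrm{Re}\,\bar\omega\zeta^j$ on $\Lambda$ from those off $\Lambda$. Then
$$|z(\Lambda)|-|z(I)|\ge\sum_{j\in I\triangle\Lambda}|\mathrm{Re}\,\bar\omega\zeta^j-y| .$$
Since $y$ is bounded away from $\pm1$, a residue at distance $l$ from its end contributes at least $\delta(l-1)/n$. So $\log\Delta(I)\ge\delta\cdot\mathrm{cost}(\Lambda)-C$. The cost is at least $|\kappa|$.
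\end{proof}

\begin{proposition}\label{tail}
If $\lambda,\mu,\nu$ are $A$-regular, then for every label $\kappa$
$$\Big|\frac{\chi_\kappa(\lambda)\chi_\kappa(\mu)\chi_\kappa(\nu)}{\chi_\kappa(\emptyset)}\Big|\le e^{CL-\delta|\kappa|}.$$
\end{proposition}
\begin{proof}
Lemma \ref{mehler} with $x=e^{-\delta_0/3}$ gives $|\chi_\kappa(\lambda)|\le e^{\delta_0|\kappa|/6+Cn}$. With Lemma \ref{stable}, this settles the case $|\kappa|\ge K_0n$, for a large constant $K_0$.

Assume now that $|\kappa|\le K_0n$. Let $N$ be the total number of diagonal boxes of $\kappa$, so that $N\le\sqrt{2|\kappa|}\le CL$. Let $y$ run over the $2N$ numbers obtained by adding $1$ to the Frobenius coordinates. Each value occurs at most four times, and so
\be\label{durfee}
\sum_yy=|\kappa|+N,\qquad N^2\le C\sum_y\min(y,L).
\ee
Let $\eta>0$ be a small constant, to be chosen below.

\emph{The numerator.} Use (\ref{gauss}), and put $G=\sum_j|g_j^+|e^{-\eta j}$. On a circle $|u|=\rho\le e^{-\eta}$ we have $|\sum_jp_ju^j/j|\le CL\rho+G$. By Cauchy's estimate,
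$$|h_m|,\ |e_m|\le\rho^{-m}e^{CL\rho+G}.$$
Put $\rho_a=\min((a+1)/L,e^{-\eta})$. For $a\ge b$ we use
$$s_{(a|b)}=\sum_{i=0}^b(-1)^ih_{a+1+i}e_{b-i},$$
with radius $\rho_a$ for $h$ and $\rho_b$ for $e$. For $a<b$ we use the dual formula. In both cases
$$|s_{(a|b)}|\le n\,e^{2G}\,\rho_a^{-a-1}e^{CL\rho_a}\,\rho_b^{-b-1}e^{CL\rho_b}.$$
Expand Giambelli's determinant, and use $\E\,e^{2NG}\le e^{CN^2}$. This gives
\be\label{upper}
\log|\chi_\kappa(\lambda)|\le\sum_y\Big(\eta y+y\log^+\frac Ly+C\min(y,L)\Big)+CN^2+CN\log n .
\ee

\emph{The denominator.} Write $[j]=|2\sin j\theta|$. Let $\Lambda$ be the arc defining the label. Cancelling common factors in $\Delta(I)$ gives
$$\Delta(I)=\prod_{(a|b)}\Big([k]\prod_{j=1}^a\frac{[n-k-j]}{[j]}\prod_{j=1}^b\frac{[k-j]}{[j]}\Big)\cdot
\frac{\prod_{\{u,u'\}}[u-u']\prod_{\{v,v'\}}[v-v']}{\prod_{u,v}[u-v]} .$$
Here $(a|b)$ runs over the diagonal hooks at both ends, $u,u'\in I\setminus\Lambda$, and $v,v'\in\Lambda\setminus I$.

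Let $m$ be $k$ or $n-k$. For $j\le m/2$, the ratio $[m-j]/[j]$ is decreasing and is at least $\max(1,\delta n/j)$. For $j\le m/4$ it is at least $1+\delta$. So, for $1\le a<m/2$, its product over $j\le a$ has logarithm at least $a\max(\delta_1,\log(\delta_1n/a))$. Here $\delta_1>0$ depends only on $\varepsilon$.

In the last fraction, consider first the pairs attached to one end. Suppose its partition has $s$ boxes, of which $N'$ are diagonal. Their numerator is at least $(\delta N'/n)^{N'^2-N'}$. By the inequality of means, their denominator is at most $(2\pi s/(N'n))^{N'^2}$. The quotient is thus at least
$$(\delta N'^2/s)^{N'^2}\ge e^{-\eta s-CN'^2}.$$
For pairs attached to different ends, all factors lie in $[1/n,2]$. They exceed $\delta$ unless one of the two Frobenius coordinates is at least $\varepsilon n/4$, and there are at most $C$ such coordinates. Altogether,
\be\label{lower}
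\log|\chi_\kappa(\emptyset)|=\frac\beta2\log\Delta(I)\ge\sum_yy\max\Big(\delta_1,\log\frac{\delta_1n}y\Big)-\eta|\kappa|-CN^2-CN\log n .
\ee

\emph{Conclusion.} Take $\eta=\delta_1/16$. By (\ref{durfee}), (\ref{upper}) and (\ref{lower}), the logarithm of the quantity to be bounded is at most $\sum_yy\,\varphi(y)+CN\log n$, where
$$\varphi(y)=\frac{\delta_1}4+3\log^+\frac Ly+C\min\Big(1,\frac Ly\Big)-\max\Big(\delta_1,\log\frac{\delta_1n}y\Big).$$
For $y\ge L$ we have $\varphi(y)\le-\delta_1/2$, as one sees by treating $y\le n^{3/4}$ and $y\ge n^{3/4}$ separately. For $y\le L$ we have $\varphi(y)+\delta_1/2\le\log(CL/y^2)$. Hence
$$\sum_yy\,\varphi(y)\le-\frac{\delta_1}2|\kappa|+4\sum_{m\ge1}m\log^+\frac{CL}{m^2}\le-\frac{\delta_1}2|\kappa|+CL .$$
Finally, $CN\log n\le\delta_1|\kappa|/4+C\log^2n$.
\end{proof}

\section{POINTS NEAR THE TOTALLY POSITIVE POINT}\label{s6}

In this section $a_j^\pm,b_j^\pm,c_j^\pm$ are independent complex variables of modulus at most $jL$. Operations on $\beta$-tuples are componentwise. Put $w=a_1b_1c_1/\tau_0$ and
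$$\Psi=\sum_\pm\Big(\frac{a_1^2b_2c_2+a_2b_1^2c_2+a_2b_2c_1^2}{2\tau_0^2}\Big)^{\!\pm}
+B\Big(\frac{a_1b_1}{\tau_0}\Big)+B\Big(\frac{a_1c_1}{\tau_0}\Big)+B\Big(\frac{b_1c_1}{\tau_0}\Big).$$
Then $\Psi$ is bounded, and $|w^\pm|\le W:=L^3/|\tau_0^+|\le CL$.

Fix a constant $K$ with $KL\ge100W$. In the rest of this section, constants may depend on $K$. Write $\|f\|_m$ for the supremum of $(\E_v|f|^m)^{1/m}$ over $v\in[0,W]^\beta$.

\subsection{Two expansions}
Let $t$ be one of $a,b,c$, and suppose that $|t_1^\pm|=L$. Separate the factor $\exp\sum_\pm t_1^\pm p_1^\pm$ from (\ref{gen}). By (\ref{frob}),
\be\label{expand}
\chi_\kappa(t)=\frac{t_1^\kappa}{H(\kappa)}\sum_\alpha f^t_\alpha(\kappa),\qquad f_\alpha^t=\frac{F_\alpha}{t_1^\alpha}\,p^\#_\alpha .
\ee
Here $\alpha$ runs over $\beta$-partitions, and $F_\alpha$ is the coefficient of $\prod_\pm p^\pm_{\alpha^\pm}$ in the remaining factor.

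\begin{lemma}\label{fbound}
If $D=|\alpha|\le KL$, then $\|f^t_\alpha\|_8\le C^DD^{-D/42}$. If $\alpha$ is fixed and has a part greater than $2$, then $\|f_\alpha^t\|_8\to0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Let $m_j$ be the total number of parts of $\alpha$ equal to $j$, and put $D'=D-m_1$. For $m\le KL$, the coefficient of $z^m$ in $e^{Lz+z^2/2}$ is at most $(CL)^m/m!$. Therefore
$$\Big|\frac{F_\alpha}{t_1^\alpha}\Big|\le C^DL^{-D}(m_1!)^{-1/2}\prod_{j\ge2}\frac{L^{m_j}}{m_j!}.$$

Apply (\ref{moment}) to $m$ copies of $\alpha$, where $m$ is fixed and even. A point moved by one of the permutations must be moved by another. So $|\pi|=mD-i$ with $i\ge mD'/2$. For each $i$ there are at most $2^{mD}(mD)^i$ patterns $\pi$. Since $D\le KL$, this gives
\be\label{crude}
\|p^\#_\alpha\|_m\le C_m^DL^D(D/L)^{D'/2}.
\ee
For $m=2$, the nontrivial cycles of the two copies must be matched with each other. There are at most $\prod_{j\ge2}j^{m_j}m_j!$ ways to do so. Hence
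$$\|p^\#_\alpha\|_2\le C^DL^{m_1+D'/2}\prod_{j\ge2}(m_j!)^{1/2}.$$

Put $u=\sum_{j\ge3}(j/2-1)m_j$. Using $D^{m_j}/m_j!\le2^{jm_j}\exp(2^{-j}D)$, we obtain
$$\|f^t_\alpha\|_{16}\le C^D\Big(\frac DL\Big)^{u}\prod_{j\ge2}\frac{D^{m_j}}{m_j!}\le C^D,\qquad
\|f_\alpha^t\|_2\le\frac{C^DL^{-u}}{(m_1!\,m_2!)^{1/2}}\le C^DD^{-D/6}.$$
Both claims follow from H\"older's inequality $\|f\|_8\le\|f\|_2^{1/7}\|f\|_{16}^{6/7}$.
\end{proof}

\begin{lemma}\label{Tbound}
There are functions $T_0=1,T_1,T_2,\dots$, with $T_j$ of degree at most $2j$, such that:
\begin{enumerate}
\item $\|T_j\|_8\le C^j/j!$ for $j\le KL$;
\item $\|T_j\|_8\to0$ for each fixed $j\ge1$;
\item $|T(\kappa)-\sum_{j\le KL}T_j(\kappa)|\le e^{-\delta L\log L}$ for $|\kappa|\le KL$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expand the logarithms of the factors of $T$ in Taylor series. For $|\kappa|\le KL$ this gives $\log T=\sum_{j\ge1}Y_j$, where
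$$Y_j=n^{-j}\Big(x_j\sum_\square h(\square)^j+y_j\sum_\square c(\square)^j+z_j\sum_{\square\in\kappa^+,\ \square'\in\kappa^-}(c(\square)+c(\square'))^{j-2}\Big).$$
The coefficients $x_j,y_j,z_j$ are bounded by $C^j$. Also $x_j=0$ for odd $j$, $z_1=0$, and $y_j=z_j=0$ if $\beta=1$. By \S\ref{planch}, $Y_j$ has degree at most $j+1$. Define $T_j$ for all $\kappa$ by $\sum T_ju^j=\exp\sum Y_ju^j$.

With $s=|\kappa|$ we have $|Y_j|\le s(Cs/n)^j$. So $\sum T_ju^j$ is dominated coefficientwise by $(1-Csu/n)^{-s}$, and
$$|T_j|\le\Big(\frac{Cs}n\Big)^j\binom{s+j}j .$$
This gives (3). It also gives (1), since a Poisson variable of mean $v$ has $m$-th moment at most $(v+m)^m$.

For $j\ge2$, every fixed norm of $Y_j$ is $O(L^{1-j})$. The sum of the contents of a partition is $p^\#_{(2)}/2$. So every fixed norm of $Y_1$ is $O(L/n)$, by (\ref{crude}). This proves (2).
\end{proof}

\subsection{Summation}
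\begin{proposition}\label{near}
Uniformly in $a,b,c$, as $n\to\infty$,
$$e^{-\sum_\pm w^\pm}\sum_{|\kappa|\le KL}\frac{\chi_\kappa(a)\chi_\kappa(b)\chi_\kappa(c)}{\chi_\kappa(\emptyset)}=e^\Psi+o(1).$$
\end{proposition}
\begin{proof}
The left side and $e^\Psi$ are entire functions of $a_1^\pm,b_1^\pm,c_1^\pm$. By the maximum principle, we may assume that these variables all have modulus $L$. Then $|w^\pm|=W$. Put
\be\label{series}
g=\sum f^a_\alpha\,f^b_{\alpha'}\,f^c_{\alpha''}\,T_j,\qquad |\alpha|,\ |\alpha'|,\ |\alpha''|,\ j\le KL .
\ee
By H\"older's inequality and the two lemmas, $\|g\|_2\le C$. The same bound holds for the part of the sum with $j=0$.

We first compare the left side of the proposition with $\E_w[g]$. By Proposition \ref{exact} and (\ref{expand}), the term indexed by $\kappa$ is
$$\frac{w^\kappa}{H(\kappa)^2}\,T(\kappa)\sum_{\alpha,\alpha',\alpha''}f^a_\alpha(\kappa)f^b_{\alpha'}(\kappa)f^c_{\alpha''}(\kappa).$$
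Only $\alpha,\alpha',\alpha''$ of size at most $|\kappa|\le KL$ contribute. Truncating $T$ changes the left side by at most $Ce^{4W-\delta L\log L}$. By the Cauchy-Schwarz inequality and the Poisson tail bound, the terms with $|\kappa|>KL$ contribute at most $Ce^{4W-KL/2}$ to $\E_w[g]$. So the left side is $\E_w[g]+o(1)$.

A term of (\ref{series}) has degree at most $|\alpha|+|\alpha'|+|\alpha''|+2j$. By Lemmas \ref{cheb}, \ref{fbound} and \ref{Tbound}, its average $\E_w$ is bounded in modulus by
$$\frac{C^j}{j!}\prod_{D=|\alpha|,|\alpha'|,|\alpha''|}C^DD^{-D/42}.$$
This bound is summable and independent of $n$. So we may take the limit term by term. By the same lemmas, the terms with $j\ge1$, or with a part greater than $2$, tend to zero.

It remains to treat the terms with $j=0$ and all parts equal to $1$ or $2$. Let $\alpha$ have $l$ parts. The number $F_\alpha/t_1^\alpha$ is $O(L^{-l})$. Up to an error $O(L^{-l-1})$, it is the corresponding coefficient of
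$$\exp\Big(B\Big(\frac{p_1}{t_1}\Big)+\sum_\pm\Big(\frac{t_2\,p_2}{2t_1^2}\Big)^{\!\pm}\Big).$$
In (\ref{moment}) for three factors, $|\pi|$ is at most the total number of parts, and only patterns with equality survive in the limit. Equality means that the parts $1$ are identified with nothing, and that every other point is moved by exactly two of the three involutions.

Three involutions with product $1$ commute, and on an orbit of size four all three move every point. So in a surviving pattern the transpositions coincide in pairs, the two members of a pair coming from different factors. Each such pair has weight $2(w^\pm)^2$, and each part $1$ has weight $w^\pm$. The sum of all these contributions is the exponential of
$$B\Big(\frac w{a_1}\Big)+B\Big(\frac w{b_1}\Big)+B\Big(\frac w{c_1}\Big)
+\sum_\pm\Big(\frac{w^2}2\Big(\frac{a_2b_2}{a_1^2b_1^2}+\frac{a_2c_2}{a_1^2c_1^2}+\frac{b_2c_2}{b_1^2c_1^2}\Big)\Big)^{\!\pm}.$$
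This expression equals $\Psi$.
\end{proof}

\section{GROMOV-WITTEN INVARIANTS}\label{s7}

By (\ref{VI}) and Proposition \ref{exact}, every admissible triple satisfies
\be\label{sum}
\gw=M(\lambda,\mu,\nu)\sum_{[I]}\frac1{s(I)}\,\frac{\chi_\kappa(\lambda)\chi_\kappa(\mu)\chi_\kappa(\nu)}{\chi_\kappa(\emptyset)},
\ee
where $\kappa$ is the label of $[I]$.

\subsection{The asymptotic formula}
\begin{theorem}\label{main}
Fix $\varepsilon>0$ and $A\ge1$. Let $X$ be $Gr(k,n)$ with $\varepsilon n\le k\le(1-\varepsilon)n$, or $LG(k-1)$ or $OG(k)$ with $n=2k$. As $n\to\infty$,
$$\gw=(1+o(1))\,M(\lambda,\mu,\nu)\exp(\beta\,\mathrm{Re}\,\Phi),$$
uniformly in $X$ and in admissible triples of $A$-regular partitions.
\end{theorem}
\begin{proof}
Specialize the variables of Section \ref{s6} to $t_j(\lambda),t_j(\mu),t_j(\nu)$ and their conjugates. Then
$$\sum_\pm w^\pm+\Psi=\beta\,\mathrm{Re}\,\Phi+o(1).$$
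For $\beta=1$ this uses the fact that all the $t_j$ are purely imaginary.

Since $\Psi$ is bounded, Lemma \ref{small} and Proposition \ref{near} show that the labels with $|\kappa|\le KL$ contribute $(1+o(1))\exp(\beta\,\mathrm{Re}\,\Phi)$ to the sum in (\ref{sum}). The exponential is at least $\delta e^{-2W}$.

There are $e^{O(\sqrt s)}$ labels of size $s$. So by Proposition \ref{tail} the other labels contribute at most $e^{CL-\delta KL}$ in modulus, with $C$ and $\delta$ independent of $K$. For a large constant $K$ this is $o(e^{-2W})$.
\end{proof}

\begin{corollary}\label{almostall}
For every $\eta>0$, the proportion of admissible triples for which
$$\Big|\frac{\gw}{M\exp(\beta\,\mathrm{Re}\,\Phi)}-1\Big|<\eta$$
tends to $1$ as $n\to\infty$. In particular, the proportion with $\gw=0$ tends to $0$.
\end{corollary}
\begin{proof}
Choose $\lambda$ uniformly at random. For $0<j<n$, the mean of $|t_j(\lambda)|^2$ is $k(n-k)/(n-1)$ if $\beta=2$, and is less than $k$ if $\beta=1$. For $j\ge n$ the regularity condition is automatic. By Markov's inequality, $\lambda$ fails to be $A$-regular with probability at most $\sum_j(Aj)^{-2}\le2/A^2$.

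Let $\omega\ne1$ be an $r$-th root of unity, of order $m$. If $\beta=2$, then $\sum_\nu\omega^{|\nu|}$ is a Gaussian binomial coefficient at $\omega$. It is $0$ or $\binom{n/m}{k/m}\le\binom nk^{1/2}$. If $\beta=1$, the sum is $\prod_l(1+\omega^l)$, which has modulus at most $2^{k/2}$. So $|\nu|$ is equidistributed modulo $r$, with an exponentially small error.

Hence each member of a uniformly chosen admissible triple is asymptotically uniform. Theorem \ref{main} therefore covers a proportion at least $1-6/A^2-o(1)$ of the admissible triples, and $A$ is arbitrary.
\end{proof}

\subsection{The largest invariant of $Gr(k,n)$}
Define $\lambda^*$ by $\{\lambda_i^*+k-i\}=\{\lfloor jn/k\rfloor:0\le j<k\}$, and put
$$M^*=n^{1-k}\,V(\lambda^*)^3/V(\emptyset).$$

\begin{theorem}\label{max}
Let $\varepsilon n\le k\le(1-\varepsilon)n$. Every admissible triple for $Gr(k,n)$ satisfies
$$M(\lambda,\mu,\nu)\le M^*,\qquad |\gw-M(\lambda,\mu,\nu)|\le CM^*/n .$$
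If $\gcd(k,n)=1$, or if $n=2k$ with $k$ odd, then the largest $3$-point, genus zero Gromov-Witten invariant of $Gr(k,n)$ is $(1+O(1/n))M^*$.
\end{theorem}
\begin{proof}
We use Hubbard's argument \cite{Hu}. Let $F$ be convex on $(0,2\pi)$. Sum $F$ over the angles between ordered pairs of the points $\zeta^{\lambda_i+k-i}$. For each $m$, the numbers of steps from a point to its $m$-th successor have total $mn$. For $\lambda^*$ these numbers differ from each other by at most $1$. So the sum is smallest for $\lambda=\lambda^*$. Taking $F=-\log(2\sin\frac\varphi2)$ gives $V(\lambda)\le V(\lambda^*)$, and hence $M\le M^*$.

Now put $\eta=\delta_0/3$. By Lemma \ref{mehler}, the quantity
$$-\log\Big(V(\lambda)^2\sum_\kappa|\chi_\kappa(\lambda)|^2e^{-\eta|\kappa|}\Big)$$
is, up to a constant independent of $\lambda$, a sum of the same kind with
$$F(\varphi)=\sum_{j\ge1}\tanh\Big(\frac{j\eta}2\Big)\frac{\cos j\varphi}j=-\frac\eta4+\sum_{m\in\Z}\log\coth\frac{\pi|\varphi+2\pi m|}{2\eta}.$$
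The second equality is Poisson summation, and it shows that $F$ is convex. So the quantity is smallest at $\lambda^*$.

Comparison with $k$ equally spaced points gives $|t_j(\lambda^*)|\le2\pi j$. By Lemma \ref{mehler} again, for all $\lambda$ and $\kappa$,
$$V(\lambda)\,|\chi_\kappa(\lambda)|\le C\,V(\lambda^*)\,e^{\eta|\kappa|/2}.$$
Thus (\ref{sum}) gives
$$|\gw-M|\le CM^*\sum_{\kappa\ne\emptyset}\frac{e^{\delta_0|\kappa|/2}}{|\chi_\kappa(\emptyset)|},$$
where the sum is over labels. By Lemma \ref{stable}, the labels with $|\kappa|>\sqrt n$ contribute $O(e^{-\delta\sqrt n})$. For $0<|\kappa|\le\sqrt n$, Proposition \ref{exact}(2) gives $|\chi_\kappa(\emptyset)|\ge(\delta n/|\kappa|)^{|\kappa|}$. So the sum is $O(1/n)$.

Finally, rotating the set $\{\nu_i+k-i\}$ by one step preserves $V(\nu)$, and it changes $|\nu|$ by $k$ modulo $n$. In the two cases of the statement, $\gcd(k,n)$ divides $3|\lambda^*|-\dim X$. So some rotation $\nu$ of $\lambda^*$ makes $(\lambda^*,\lambda^*,\nu)$ admissible. This triple has $M=M^*$.
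\end{proof}

\end{document}
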